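# Jeu de taquin as a shift with greedy repair: short proofs of chaos and of the classification of periodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herden et al. proved that jeu de taquin on standard Young tableaux with finitely many infinite rows is chaotic in the sense of Devaney, and they classified its periodic and pre-periodic points. We give simpler, self-contained proofs. On row words, jeu de taquin deletes the first letter and changes a later letter only when forced to. Chaos, in a stronger form, follows in a few lines. The classification needs one more lemma, and it comes with an exact count of the periodic points.

## 1. The theorems

Fix $l\ge1$. Let $X$ be the set of bijective fillings of $\{1,\dots,l\}\times\mathbb N$ by $\mathbb N=\{1,2,\dots\}$ that increase along rows and down columns. The jeu de taquin map $J:X\to X$ deletes the entry $1$, repeatedly moves into the hole the smaller of its right and lower neighbours, and then subtracts $1$ from every entry. As in [H], give $X$ the metric
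$$d(T,U)=\sum_{T_{i,j}\ne U_{i,j}}2^{-(i+j)}.$$

A continuous map $J$ is *chaotic in the sense of Devaney* if:

- it is *transitive*: for all nonempty open $V,W$, some $J^n(V)$ with $n\ge1$ meets $W$;
- its periodic points are dense;
- it is *sensitive*: there is $\delta>0$ such that every neighbourhood of every $T$ contains a $U$ with $d(J^nT,J^nU)>\delta$ for some $n$.

**Theorem A.** *Let $l\ge2$. Then $J$ is uniformly continuous and chaotic in the sense of Devaney. Moreover, every nonempty open set $V$ satisfies $J^n(V)=X$ for some $n\ge1$.*

The first assertion is [H, Theorems 5.1 and 5.4]. The statement there also allows $l=1$. In that case $X$ is a single point, so sensitivity fails and everything else is trivial.

### Row words

Identify a tableau with its *row word* $w=w_1w_2\cdots$, where $w_t$ is the row containing $t$. Write $|y|$ for the length of a finite word $y$, and $|y|_a$ for its number of letters $a$. A word is *lattice* if $|y|_1\ge\dots\ge|y|_l$ for each finite prefix $y$.

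Columns increase exactly when the $j$th letter $a$ always precedes the $j$th letter $a+1$. So $X$ is the set of infinite lattice words in which every letter occurs infinitely often. A concatenation of lattice words is lattice.

Call a finite word $u$ *dominant* if $|u|_1\ge\dots\ge|u|_l\ge1$, and write $u^\infty=uuu\cdots$. Each copy of $u$ adds $|u|_a-|u|_{a+1}$ to the excess of $a$ over $a+1$. Hence
$$pu^\infty\in X\iff u\text{ is dominant and }pu\text{ is lattice}.\tag{1}$$
Every dominant $u$ has such a $p$: take any lattice word with $|p|_a-|p|_{a+1}\ge|u|$ for all $a<l$. For any $p$ satisfying (1), put
$$P(u)=J^{|p|}(pu^\infty).$$
Call $w\in X$ *$k$-periodic* if $J^kw=w$, and *$k$-pre-periodic* if some $J^nw$ is $k$-periodic.

**Theorem B.** *Let $k,l\ge1$ and $w\in X$.*

*(a) $w$ is $k$-pre-periodic if and only if $w=pu^\infty$ with $u$ dominant of length $k$.*

*(b) $P(u)$ does not depend on $p$, and $u\mapsto P(u)$ is a bijection from the dominant words of length $k$ onto the $k$-periodic points. Their number is therefore*
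$$\sum_{\substack{\lambda_1\ge\dots\ge\lambda_l\ge1\\ \lambda_1+\dots+\lambda_l=k}}\frac{k!}{\lambda_1!\cdots\lambda_l!}.$$

*(c) Cut $P(u)$ into blocks of length $|u|$. Some block equals $u$, and $P(u)=R(u)\,u^\infty$, where $R(u)$ is the part before the first such block.*

*(d) $w$ is $k$-periodic if and only if $w=qu^\infty$, where $|u|=k$, $k$ divides $|q|$, and $J^kw$ begins with $qu$.*

The terms of [H] translate as follows. Their "left smash" is concatenation, and "row equivalence" is equality of row words. The dominant words are the row words of their skew tableaux $S$ of "weakly decreasing shape" and height $l$. The word $R(u)$ is the row word of their rectified tableau $R(S)$ [H, Definition 4.8]. Thus (a) is their Theorem 4.13, parts (b) and (c) give their Theorem 4.9, and (d) is their Theorem 4.5.

### Previous proofs and what is new

The only earlier proofs I know are those of [H].

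Their proof of chaos first follows the sliding path through a left smash by an index computation. It then enumerates all rectangular tableaux to build a dense orbit, approximates by periodic points, and quotes Banks et al. [B] for sensitivity. Here the index computation is replaced by the fact that a concatenation of lattice words is lattice. All three properties then come from the single identity $J^{|u|}(uv)=v$, with no dense orbit and no appeal to [B]. This identity is the iterated form of [H, Lemma 3.9], and periodic points of the form $u^\infty$ also appear in [H].

Their classification tracks skew blocks along sliding paths and quotes the theory of rectification and Knuth equivalence. Here periodicity is the one-line computation (2) below. The one classical fact needed is Lemma 3, which we prove directly.

The last assertion of Theorem A, and the bijection and count in Theorem B, go beyond [H]. Section 6 gives a short proof of their formula for the number of preimages and answers two of their questions.

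The tools have known sources. Lemma 1 restates the description of promotion on lattice words by "balance points"; see [GPPSS, §8]. Comparing $J$ with a shift is the theme of [RS] and [Ś], which use RSK. Purbhoo and Rhee [PR] use periodic words for a finite analogue of the case $k=l$ of Theorem B(b).

## 2. The greedy rule

**Lemma 1.** *To compute $Jw$, delete the first letter of $w$ and copy the others from left to right. Whenever copying a letter would make the output non-lattice, write that letter minus one instead.*

*Proof.* Each entry $e\ge2$ either stays in its row or moves up one row. If it stays, its letter is copied, and the output remains lattice because $Jw$ is lattice.

Suppose $e$ moves from box $(a+1,c)$ up to $(a,c)$. After the slide, the entries smaller than $e$ in row $a$ are the first $c-1$. The same holds in row $a+1$: its first $c-1$ entries have not moved, and the others came from boxes weakly south-east of $(a+1,c)$. So the output so far has equally many letters $a$ and $a+1$, and copying $a+1$ would make it non-lattice. ∎

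For example, $J(123\,123\,123\cdots)=12\,123\,123\cdots$.

**Lemma 2.** *If $u$ is a finite lattice word and $v\in X$, then $J^{|u|}(uv)=v$.*

*Proof.* Let $u$ be nonempty. After reading $u$, the rule has written a lattice word $u'$ of length $|u|-1$. Since $u'v$ is lattice, the rule copies all of $v$. So $J(uv)=u'v$, and we induct on $|u|$. ∎

## 3. Proof of Theorem A

Tableaux that agree in their first $m$ columns are at distance less than $2^{-m}$. Tableaux at distance less than $2^{-l-m}$ agree in their first $m$ columns. The first $m+1$ columns of $T$ determine the first $m$ columns of $JT$, so $J$ is uniformly continuous.

Let $V$ be a neighbourhood of $T$. Choose $m\ge1$ so that $V$ contains every tableau agreeing with $T$ in the first $m$ columns. Let $u$ be the prefix of $T$ of length $n=T_{l,m}$. It determines those columns and contains every letter. By Lemma 2,
$$uv\in V\quad\text{and}\quad J^n(uv)=v\qquad\text{for every }v\in X.$$

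- Since $v$ is arbitrary, $J^n(V)=X$. In particular, $J$ is transitive.
- Taking $v=u^\infty$ gives a periodic point in $V$.
- Take for $v$ whichever of $(12\cdots l)^\infty$ and $1(12\cdots l)^\infty$ differs from $J^nT$ in its second letter. One of $v$ and $J^nT$ has the entry $2$ in box $(1,2)$, and the other has it in box $(2,1)$. So $d(J^n(uv),J^nT)\ge1/4$, and $J$ is sensitive. ∎

## 4. Proof of Theorem B

We need to know that $J$ forgets the letters it has deleted.

**Lemma 3.** *For $w\in X$, the word $J^nw$ is determined by the word $w_{n+1}w_{n+2}\cdots$ alone. That is, if $px,qx\in X$ with $p,q$ finite, then $J^{|p|}(px)=J^{|q|}(qx)$.*

We prove this in Section 5. We also use two observations, in which letter $t$ of $J^nw$ is regarded as coming from letter $n+t$ of $w$.

**(F)** *$J^n$ changes only finitely many letters.* Indeed, each hole moves down at most $l-1$ times.

**(S)** *If $J^n$ leaves one copy of $u$ in $pu^\infty\in X$ unchanged, it leaves all later copies unchanged.* Letters never increase, so that copy is unchanged at each step, and it suffices to treat $n=1$. The output up to the end of that copy is a lattice word $p'u$. By (1), $p'u^\infty$ is lattice, so the greedy rule copies all the rest.

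*Proof of Theorem B.* Let $u$ be dominant of length $k$. By Lemma 3, $P(u)$ does not depend on $p$. Using $pu$ in place of $p$ gives
$$J^kP(u)=J^{|pu|}(pu\cdot u^\infty)=P(u).\tag{2}$$
So $P(u)$ is $k$-periodic and $pu^\infty$ is $k$-pre-periodic.

Conversely, suppose $J^{n+k}w=J^nw$. By (F), $w_{t+k}=w_t$ for all large $t$. So $w=pu^\infty$ with $|u|=k$, and we may take $|p|$ divisible by $k$. The word $u$ is dominant by (1). This proves (a).

If this $w$ is itself $k$-periodic, then $w=J^{|p|}w=P(u)$, so $P$ is onto. By (F), all but finitely many blocks of $P(u)$ equal $u$, so $P$ is injective. This proves (b), and (S) now gives (c).

The condition in (d) is necessary by the above, with $q=p$. If it holds, then $J^k$ leaves the second copy of $u$ in $qu^\infty$ unchanged. By (S), $J^kw=qu^\infty=w$. ∎

Theorem 4.5 of [H] also notes that the heights of successive blocks of a periodic point weakly increase. This holds because $J^k$ turns each block into the preceding one and never raises a letter.

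**Example.** For $l=3$, $u=132$ and $p=12$, the greedy rule gives
$$12\,(132)^\infty\ \mapsto\ 1\,122\,(132)^\infty\ \mapsto\ 121\,(132)^\infty=P(132).$$
This is one of the six $3$-periodic points, and $R(132)=121$.

## 5. Proof of Lemma 3

Lemma 3 is a form of Schützenberger's theorem that the rectification of a skew tableau depends only on its reading word [F, Chapters 1–3]. This is quoted without proof in [H, Theorem 2.5], and a reader willing to do the same may skip this section. The direct proof below uses Greene's invariants [G]. The idea of checking their invariance two rows at a time is familiar from last passage percolation; see [DOV, §4].

Fix $r$ with $1\le r\le l$. For a finite word $x=x_1\cdots x_m$, consider families of weakly decreasing functions
$$f_1,\dots,f_r:\{1,\dots,m\}\to\{1,\dots,l\},\qquad f_1(t)<\dots<f_r(t)\text{ for all }t.$$
A family *scores* at $t$ if some $f_j(t)$ equals $x_t$. Let $G_r(x)$ be the largest number of positions at which a family scores.

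**Step 1.** *If $x$ is lattice, then $G_r(x)$ is the number of letters $\le r$ in $x$.*

The constant functions $f_j=j$ attain this number. Conversely, the columns of the tableau of $x$ split $x$ into subsequences of the form $12\cdots h$. A weakly decreasing function scores at most once on each. So a family scores at most $\min(h,r)$ times on it, and this is its number of letters $\le r$.

**Step 2.** *Suppose every suffix of $y$ has at least as many letters $a+1$ as $a$, and every prefix of $z$ has at least as many letters $a$ as $a+1$. Then $G_r(y\,(a+1)\,z)=G_r(y\,a\,z)$.*

Let $s=|y|+1$. A family that takes both or neither of the values $a,a+1$ at $s$ scores equally on the two words. So suppose it takes exactly one. It suffices to make it take the other value instead, without lowering its total score away from $s$.

- If $f_j(s)=a$, raise $f_j$ to $a+1$ at all $t\le s$ where it equals $a$. It stays weakly decreasing. The family stays strict, since for $j<r$ we have $f_{j+1}(t)\ge f_{j+1}(s)>a+1$ there. The score away from $s$ changes by $|y'|_{a+1}-|y'|_a\ge0$ for a suffix $y'$ of $y$.
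- If $f_j(s)=a+1$, lower $f_j$ to $a$ at all $t\ge s$ where it equals $a+1$. It stays weakly decreasing, and for $j>1$ we have $f_{j-1}(t)\le f_{j-1}(s)<a$ there. The score away from $s$ changes by $|z'|_a-|z'|_{a+1}\ge0$ for a prefix $z'$ of $z$.

**Step 3.** Follow the row word of the entries $2,3,\dots$ during the slide. It starts as $w_2w_3\cdots$ and ends as $Jw$. It changes only at the finitely many moments when an entry $e$ moves up. At such a moment, rows $a$ and $a+1$ look like
$$\begin{array}{ccccccc}
\alpha_1&\cdots&\alpha_{c-1}&\bullet&\beta_1&\beta_2&\cdots\\
\gamma_1&\cdots&\gamma_{c-1}&e&\delta_1&\delta_2&\cdots
\end{array}
\qquad\text{with }\ \alpha_i<\gamma_i<e<\beta_j<\delta_j .$$
The word changes from $y\,(a+1)\,z$ to $y\,a\,z$. The columns pair each $a$ in $y$ with a later $a+1$ in $y$, and each $a+1$ in $z$ with an earlier $a$ in $z$. So Step 2 applies to every finite interval of the word containing the changed letter. Other intervals are unaffected. Hence
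$$G_r\big((Jw)_i\cdots(Jw)_j\big)=G_r(w_{i+1}\cdots w_{j+1})\qquad\text{for all }i\le j.$$
Iterating this and applying Step 1 to a prefix of $J^nw$, we get
$$\#\{t\le m:(J^nw)_t\le r\}=G_r(w_{n+1}\cdots w_{n+m}).$$
These numbers, for all $m$ and $r$, determine $J^nw$. ∎

## 6. Further consequences of the greedy rule

### Preimages

An entry $T_{i,j}$ with $i\ge2$ is *dominated* if $T_{i,j}<T_{i-1,j+1}$.

**Theorem C** ([H, Theorem 3.7]). *The number of preimages of $v\in X$ under $J$ equals the number of rows of $v$ with only finitely many dominated entries.*

*Proof.* Call $t\ge0$ an *$a$-tie* if $v_1\cdots v_t$ has equally many letters $a$ and $a+1$. In particular, $0$ is an $a$-tie. The $j$th entry of row $a+1$ is dominated exactly when there is an $a$-tie with $j$ letters of each kind. So row $a+1$ has finitely many dominated entries exactly when there is a last $a$-tie.

Suppose $Jw=v$ and the hole ends in row $r$. Then $w=1v'$, where $v'$ is obtained from $v$ by changing a letter $a$ to $a+1$ at a position $s_a$ for each $1\le a<r$, with $s_1<\dots<s_{r-1}$. Put $s_0=0$ and $s_r=\infty$.

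Consider any word $w$ of this form. For $s_a\le t<s_{a+1}$, its prefix of length $t+1$ has the letters of $v_1\cdots v_t$ and one extra $a+1$. So $w\in X$ exactly when $[s_a,s_{a+1})$ contains no $a$-tie for each $1\le a<r$. Given this, the greedy rule outputs $v$ exactly when each $s_a-1$ is an $a$-tie. Together, the conditions say that
$$s_a-1\text{ is the last $a$-tie smaller than }s_{a+1}\qquad(1\le a<r).$$

For $r=1$ there is no condition. For $r>1$ a last $(r-1)$-tie must exist, and then $s_{r-1},\dots,s_1$ are determined in turn. By downward induction, these positions have the required form. We have $s_a<s_{a+1}$ because an $a$-tie cannot be followed by the letter $a+1$. We have $v_{s_a}=a$ because $s_a-1$ is an $a$-tie and $s_a$ is not. So each row with finitely many dominated entries gives exactly one preimage, and the other rows give none. ∎

### Two questions from [H, §7]

Now allow infinitely many infinite rows. The proofs of Lemmas 1 and 2 are unchanged. The proof of Lemma 2 also shows that if $w$ begins with $uv$ and $v$ is a finite lattice word, then $J^{|u|}w$ begins with $v$.

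*Is there a uniformly recurrent tableau, that is, one whose return times to each neighbourhood have bounded gaps?* Yes: take $T_{i,j}=2^{i-1}(2j-1)$. Its row word satisfies $w_{c2^m+t}=w_t$ for $0<t<2^m$ and all $c\ge0$. So $J^nT$ agrees with $T$ on the entries below $2^m$ whenever $2^m$ divides $n$.

*Must some iterate of every tableau have a sliding path that never becomes horizontal?* No: take $w=(1)(12)(123)\cdots$. Cutting $w$ between brackets gives $w=uv$ with $v$ lattice and $u$ as long as we like. By the proof of Lemma 2, none of the first $|u|$ slides changes a letter of $v$. So every slide in the orbit has only finitely many vertical steps.
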